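\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Choquard equations with combined nonlinearities]{Classification of positive solutions for Choquard equations with combined attractive nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

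\begin{abstract}
We classify, for all frequencies $\eps>0$ at once, the positive solutions of
$$-\Delta u+\eps u=(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u\quad\text{in }\R^N,$$
where $N\ge3$, $\alpha\in(0,N)$, $p\ge2$, $q>2$, and one of the exponents may be Sobolev critical. Uniqueness at fixed frequency is false in this range. We prove that every positive solution is a rescaling of the unique extremal of a sharp inequality. Unless the equation is scale invariant, a solution and its frequency are determined by the ratio of the two interaction energies, so all positive solutions form a single curve. In an explicit region of exponents we obtain uniqueness and nondegeneracy for every $\eps$. This region contains all mass-subcritical pairs, for which the mass is strictly increasing and every positive standing wave is orbitally stable. If exactly one term is mass-critical, the mass determines the solution, whatever the other exponent. An example with two energy minimisers of equal mass shows that the condition $p\ge2$ cannot be dropped.
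\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge3$, $\alpha\in(0,N)$, and let $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ be the Riesz potential. This paper is about the standing waves of the Schr\"odinger equation
\begin{equation}\label{nls}
i\psi_t=\Delta\psi+(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+|\psi|^{q-2}\psi\quad\text{in }\R^N\times\R,
\end{equation}
in which a nonlocal and a local attraction act together. For $N=3$, $\alpha=p=2$, $q=4$ it is the Gross--Pitaevskii--Poisson model of a self-gravitating condensate \cite{Ch}. The function $\psi=e^{-i\eps t}u(x)$ solves \eqref{nls} when
\[
-\Delta u+\eps u=(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u\quad\text{in }\R^N.\tag{$P_\eps$}
\]
Throughout, $\eps>0$, solutions belong to $H^1(\R^N)$, and translates of a solution are identified. A \emph{normalized solution} of mass $c^2$ is a pair $(\eps,u)$ in which $u$ solves $(P_\eps)$ and lies on $S(c)=\{\|u\|_2=c\}$. It is a critical point on $S(c)$ of
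$$E(u)=\frac12\int|\nabla u|^2-\frac1{2p}\int(I_\alpha*|u|^p)|u|^p-\frac1q\int|u|^q .$$

Ground states $u_\eps$ of $(P_\eps)$ were constructed in \cite{LMZ,LM}. Ma and Moroz \cite{MM} found their limit profiles, and the behaviour of the mass $M(\eps)=\|u_\eps\|_2^2$, as $\eps\to0$ and $\eps\to\infty$. Two questions motivate their work: the sign of $M'(\eps)$, which decides stability in the theory of \cite{GSS}, and the number of normalized solutions. Both concern all frequencies and require a description of the solution set. In \cite{MM} even the differentiability of $M$ is a hypothesis.

We give such a description when $p\ge2$, the range in which the nonlinearity of \eqref{nls} is locally Lipschitz. With $2^*=\frac{2N}{N-2}$, our standing assumption is
\[
2\le p\le\tfrac{N+\alpha}{N-2},\qquad 2<q\le2^*,\qquad (p,q)\ne\big(\tfrac{N+\alpha}{N-2},2^*\big).\tag{H}
\]
The excluded pair admits no solution, by the Poho\v zaev identity. The mass-critical exponents are $p_0=1+\frac{2+\alpha}N$ and $q_0=2+\frac4N$. The next three statements follow from the theorems of Section 2.

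\begin{proposition}\label{p1}
Assume {\rm(H)} and $q\ne\frac{2(2p+\alpha)}{2+\alpha}$. For every $\tau>0$ there is exactly one pair $(\eps,u)$ such that $u$ is a positive solution of $(P_\eps)$ and
$$\int u^q=\tau\int(I_\alpha*u^p)u^p.$$
The frequency, the mass and the rescaled profile of $u$ are real analytic in $\tau$.
\end{proposition}

\begin{proposition}\label{p2}
Let $2\le p\le p_0$, $2<q\le q_0$ and $(p,q)\neq(p_0,q_0)$. For every $\eps>0$, $(P_\eps)$ has exactly one positive solution. It is nondegenerate and orbitally stable, and $M'(\eps)>0$.
\end{proposition}

If one term is mass-critical, let $m_*$ be the mass of the positive solution of the equation containing only that term.

\begin{corollary}\label{c1}
Assume {\rm(H)}. Positive normalized solutions are counted as follows.

{\rm(I)} If $p<p_0$ and $q<q_0$, there is exactly one for every $c>0$. If one term is mass-critical and the other mass-subcritical, there is exactly one for $c^2<m_*$ and none otherwise. In both cases minimisers of $E$ on $S(c)$ are unique up to translation and phase.

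{\rm(II)} If one term is mass-critical and the other mass-supercritical, there is at most one for each $c$. If the latter term is Sobolev subcritical, it exists precisely when $c^2<m_*$.

{\rm(III)} If one term is mass-subcritical and the other mass-supercritical, there is a maximal mass $m_{\max}<\infty$. For $c^2<m_{\max}$ the number of solutions is finite and at least two, and it equals two for small $c$. For every $c$, at most one solution satisfies $\frac{d^2}{dk^2}E(k^{N/2}u(k\,\cdot))|_{k=1}\le0$. For all but finitely many $c^2<m_{\max}$, some solution is energetically stable.
\end{corollary}

\begin{remark}\label{rstab}
We call $u$ \emph{energetically stable} if the second derivative of $E+\frac\eps2\|\cdot\|_2^2$ at $u$ is coercive on the complex $H^1$ functions that are orthogonal, for the real $L^2$ product, to $u$, $iu$ and all $\partial_ju$. For Sobolev subcritical exponents with $p\ge2$, equation \eqref{nls} is locally well posed in $H^1$ and conserves mass and energy \cite[Theorem 4.3.1]{Caz}. Energetic stability then implies orbital stability, by the Lyapunov argument of \cite{W,GSS}.
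\end{remark}

\begin{remark}
For a single local power, uniqueness is due to Kwong \cite{K}. For the Choquard equation with $N=3$, $\alpha=p=2$, uniqueness is due to Lieb \cite{L} and Ma and Zhao \cite{MZ}, and nondegeneracy to Lenzmann \cite{Le}. Very recently Fan, Li and Zhang \cite{FLZ} proved both properties for all $\alpha$ and all subcritical $p\ge2$. Xia, Zhang and Zhang \cite{XZZ} treated $\alpha=2$, and $\alpha>2$ with $p\ge2$. Both papers show that every positive solution has Morse index one. Lv and Zhang \cite{LZ} proved monotonicity of the mass along the minimising branch of the Yukawa--Hartree problem.

With two attractive terms the situation is different. Uniqueness at fixed frequency can fail, as shown by D\'avila, del Pino and Guerra \cite{DPG} for two local powers and by Ma \cite{Ma} for $(P_\eps)$ with a critical exponent. Solutions of Morse index two occur (Theorem \ref{t5}). Existence of normalized solutions of $(P_\eps)$ is studied in \cite{Li1,Li2,YSW}, in parallel with the local theory of \cite{So,JL}. We know of no published uniqueness theorem for $(P_\eps)$.
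\end{remark}

\begin{remark}
We take two ideas from \cite{FLZ}. One is the correlation inequality of Lemma \ref{corr}. The other is to study a radial perturbation $uw$ through the sign of $w'$ and to pair it with the generator of dilations; see also \cite{XZZ,LZ}. In \cite{XZZ} uniqueness is deduced from the local minimality of all critical points by a minimax argument. We use the nonlinear power method \cite{Bo} for the corresponding step.

The new point is to replace each interaction energy \emph{separately} by its root of degree two. Every positive solution, whatever its Morse index, then becomes the global maximiser of a convex functional on a sphere. The remaining spectral information is carried by a $2\times2$ matrix with negative off-diagonal entries.
\end{remark}

\noindent\textbf{Organization of the paper.} Section 2 states the theorems and Section 3 collects properties of positive solutions. Theorem \ref{t1} is proved in Section 4 and Theorems \ref{t2}--\ref{t4} in Section 5. Section 6 contains the counterexamples and the questions left open.

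\smallskip
\noindent\textbf{Basic notations.} We write $\|v\|^2=\|\nabla v\|_2^2+\|v\|_2^2$. The cone of nonnegative, radially nonincreasing functions in $H^1$ is $\cD$, and $B_r$ is the ball of radius $r$ about $0$. Radial functions are identified with their profiles. For a measure $\nu$ we put $\nu(w)=\int w\,d\nu$. HLS refers to the Hardy--Littlewood--Sobolev inequality.

\section{Main Results}

To the Choquard term $C$ and the local term $L$ we attach
\begin{gather*}
P_C(u)=\int(I_\alpha*|u|^p)|u|^p,\qquad V_C[u]=(I_\alpha*|u|^p)|u|^{p-2},\\
P_L(u)=\int|u|^q,\qquad V_L[u]=|u|^{q-2},
\end{gather*}
and the numbers
\begin{align*}
n_C&=p,&\delta_C&=\frac N2-\frac{N+\alpha}{2p},&\sigma_C&=\frac{2+\alpha}{p-1}-N,\\
n_L&=\frac q2,&\delta_L&=\frac N2-\frac Nq,&\sigma_L&=\frac4{q-2}-N.
\end{align*}
The functional $X_i=P_i^{1/n_i}$ is homogeneous of degree two. Under (H),
$$n_i>1,\qquad 0<\delta_i\le1,\qquad \sigma_i=\frac{2(1-n_i\delta_i)}{n_i-1}\ge-2 .$$
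A term is mass-subcritical, critical or supercritical as $\sigma_i>0$, $=0$ or $<0$. It is Sobolev critical when $\delta_i=1$, that is, $\sigma_i=-2$.

\emph{We also label the two terms by $1,2$, in such a way that $\sigma_1\ge\sigma_2$.} Thus $\delta_1<1$. Equality $\sigma_1=\sigma_2$ means $q=\frac{2(2p+\alpha)}{2+\alpha}$, and then $(P_\eps)$ is scale invariant. Let $\mathcal I=[0,1]$ if $\delta_2<1$ and $\mathcal I=[0,1)$ if $\delta_2=1$.

For a positive solution $u$ of $(P_\eps)$ put
$$\theta=\theta(u)=\frac{P_2(u)}{P_1(u)+P_2(u)},\qquad\theta_1=1-\theta,\qquad\theta_2=\theta .$$
The positive multiple $U$ of $u(\cdot/\sqrt\eps)$ with $\|U\|=1$ solves
\[
-\Delta U+U=\theta_1\frac{V_1[U]}{P_1(U)}\,U+\theta_2\frac{V_2[U]}{P_2(U)}\,U.\tag{$Q_\theta$}
\]
Conversely, every solution of $(Q_\theta)$ has $\|U\|=1$. For $\theta\in\{0,1\}$ the uniqueness in the next theorem is the result of \cite{K,FLZ}, which we do not use.

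\begin{theorem}\label{t1}
Assume {\rm(H)}. For every $\theta\in\mathcal I$, $(Q_\theta)$ has exactly one positive solution $U_\theta$. It is radially decreasing, and $\theta\mapsto U_\theta\in H^1$ is real analytic on $\mathcal I$. For all $v\in H^1(\R^N;\mathbb C)$,
\begin{equation}\label{sharp}
\theta_1\frac{X_1(v)}{X_1(U_\theta)}+\theta_2\frac{X_2(v)}{X_2(U_\theta)}\le\|v\|^2,
\end{equation}
with equality only for constant multiples of translates of $U_\theta$. These functions are therefore the only maximisers of $X_1(v)^{1-\theta}X_2(v)^\theta/\|v\|^2$.
\end{theorem}

The Morse index of a solution is that of the real linearised operator $\cL$ in \eqref{lin}. A solution is nondegenerate if $\ker\cL$ is spanned by $\partial_1u,\dots,\partial_Nu$.

\begin{theorem}\label{t2}
Assume {\rm(H)} and $\sigma_1>\sigma_2$. For every $\theta\in(0,1)$ there is exactly one pair $(\eps(\theta),u_\theta)$ such that $u_\theta$ is a positive solution of $(P_{\eps(\theta)})$ with $\theta(u_\theta)=\theta$. The functions $\eps(\theta)$ and $m(\theta)=\|u_\theta\|_2^2$ are real analytic. The Morse index of $u_\theta$ is one if $\eps'(\theta)\ge0$ and two if $\eps'(\theta)<0$, and $u_\theta$ is nondegenerate if and only if $\eps'(\theta)\ne0$.

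If $\delta_2<1$, then $\eps(0+)=0$, $\eps(1-)=\infty$, and $\eps'$ has finitely many zeros. So $(P_\eps)$ has finitely many positive solutions for each $\eps$, and exactly one for small and for large $\eps$.
\end{theorem}

\begin{theorem}\label{t3}
Assume {\rm(H)} and
\begin{equation}\label{U}
\min\Big\{\frac{2+\alpha}{p-1},\frac4{q-2}\Big\}\ge\frac{2N}{\min\{p,q\}},
\end{equation}
which holds in particular if $\sigma_2\ge0$. For every $\eps>0$, $(P_\eps)$ has exactly one positive solution. It is nondegenerate, has Morse index one, and its mass $M(\eps)$ is real analytic. If $\sigma_1>0$ and $\sigma_2\ge0$, then $M'>0$ everywhere and the solution is energetically stable. If $\sigma_1\le0$ and $\sigma_2<0$, then $M'<0$ everywhere.
\end{theorem}

For $N=3$ and $\alpha=2$, condition \eqref{U} reads $\frac32\max\{p-1,q-2\}\le\min\{p,q\}$. It reaches the mass-supercritical pair $(p,q)=(3,4)$.

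\begin{theorem}\label{t4}
Assume {\rm(H)}, $\sigma_1>\sigma_2$ and $\sigma_1\ge0$. Then $u_\theta$ is energetically stable if and only if $m'(\theta)>0$. If $m'(\theta)<0$, it is a critical point of index one of $E$ on its mass sphere. Moreover:

{\rm(I)} If $\sigma_2\ge0$, then $m'>0$ and $m(0+)=0$. The limit $m(1-)$ is $\infty$ if $\sigma_2>0$ and $m_*$ if $\sigma_2=0$.

{\rm(II)} If $\sigma_1=0$, then $m'<0$ and $m(0+)=m_*$. If also $\delta_2<1$, then $m(1-)=0$.

{\rm(III)} If $\sigma_1>0>\sigma_2$, then $m(0+)=m(1-)=0$ and $m'$ has finitely many zeros. Also $m'<0$ on $(\theta_*,1)$, where $\theta_*\in(0,1)$ is the root of $\sum_i\theta_i\delta_i(1-n_i\delta_i)=0$.
\end{theorem}

The last theorem shows that neither the frequency nor the mass can replace $\theta$, and that some lower bound on $p$ is needed. For multiplicity at fixed frequency see also \cite{Ma}.

\begin{theorem}\label{t5}
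{\rm(I)} Let $N=3$, $q=6$ and $2\le p<\frac{3+\alpha}2$. Then $\eps(0+)=\eps(1-)=0$, and some $u_\theta$ have Morse index two. If also $p>p_0$, then $m(0+)=m(1-)=\infty$.

{\rm(II)} Let $N\ge3$, $\alpha\in(0,N)$, $q=q_0$, and let $p>\frac{N+\alpha}N$ be sufficiently close to $\frac{N+\alpha}N$. Then for some $c>0$, $E$ has two positive minimisers on $S(c)$ that are not translates of each other.
\end{theorem}

\section{Preliminaries}

In Sections 3--5 we assume (H). Let $u$ be a positive solution of
\begin{equation}\label{gen}
-\Delta u+\eps u=Vu,\qquad V=a_CV_C+a_LV_L,
\end{equation}
where $a_C,a_L\ge0$ and $V_i=V_i[u]$. Put $W=I_\alpha*u^p$ and
$$T_i=a_iP_i(u),\qquad \beta_i=2(n_i-1)T_i,\qquad b_i=2(1-\delta_i)T_i .$$
The linearised operator is
\begin{equation}\label{lin}
\cL\phi=-\Delta\phi+\eps\phi-a_C\big[(p-1)V_C\phi+p\,u^{p-1}I_\alpha*(u^{p-1}\phi)\big]-a_L(q-1)V_L\phi .
\end{equation}
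Writing $\phi=uw$ and using $2w(x)w(y)\le w(x)^2+w(y)^2$, we have
\begin{equation}\label{cs}
0\le\int\big(I_\alpha*(u^{p-1}\phi)\big)u^{p-1}\phi\le\int V_C\phi^2 .
\end{equation}

\begin{lemma}\label{reg}
The solution $u$ is smooth and, after a translation, radial with $u'<0$. The functions $W,V_C,V_L$ decrease strictly to $0$, and $u'/u\to-\sqrt\eps$ at infinity.
\end{lemma}

\begin{proof}
Let $\tilde p=\frac{2Np}{N+\alpha}\in(2,2^*]$. The HLS and H\"older inequalities give $V_C\in L^{\tilde p/(\tilde p-2)}$ and $V_L\in L^{q/(q-2)}$. Hence $V\in L^{N/2}+L^\infty$, and $u\in L^r$ for all $r\in[2,\infty)$ by the Brezis--Kato theorem \cite{BK}. Since $p\ge2$, $W$ is continuous and vanishes at infinity. Thus $u\in W^{2,r}$ for all such $r$, the $V_i$ vanish at infinity, and $u$ is smooth by bootstrap.

Let $H$ be a half-space, let a bar denote reflection in $\partial H$, and put $\phi=(u-\bar u)_+1_H$. For $x,y\in H$ we have $0<I_\alpha(x-y)-I_\alpha(x-\bar y)<I_\alpha(x-y)$. So $W-\bar W\le pI_\alpha*(u^{p-1}\phi)$ in $H$. Testing the equation for $u-\bar u$ with $\phi$ and using \eqref{cs} gives
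$$\|\nabla\phi\|_2^2+\eps\|\phi\|_2^2\le\int\big[(2p-1)a_CV_C+(q-1)a_LV_L\big]\phi^2 .$$
The bracket is bounded, and is less than $\eps$ outside a ball. By Sobolev's inequality, $\phi=0$ whenever $\{\phi>0\}$ meets this ball in a set of small measure. If $\phi=0$, then $(-\Delta+\eps)(\bar u-u)\ge0$ in $H$, so the strong maximum principle and Hopf's lemma apply. These are the two facts needed to start and continue the moving plane method, as in \cite{MZ,FLZ}. It gives radial symmetry and $u'<0$. Then $W$, a convolution of decreasing functions, is strictly decreasing.

Finally $\eta=-u'/u>0$ satisfies $\eta'=\eta^2-\frac{N-1}r\eta+V-\eps$. If $\eta$ differed from $\sqrt\eps$ by a fixed amount at arbitrarily large radii, it would blow up or reach zero at a finite radius.
\end{proof}

Thus $u$ and its first two derivatives decay exponentially. By \eqref{cs}, the form of $\cL$ is a compact perturbation of that of $-\Delta+\eps$ on $H^1$. We introduce the probability measures
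$$d\nu_0=\frac{u^2dx}{\|u\|_2^2},\qquad d\nu_i=\frac{V_iu^2dx}{P_i(u)},\qquad d\pi=\frac{I_\alpha(x-y)u(x)^pu(y)^p\,dx\,dy}{P_C(u)},$$
and put $F_j(r)=\nu_j(B_r)$. Both marginals of $\pi$ equal $\nu_C$. Since $V_i$ is strictly decreasing,
\begin{equation}\label{FF}
F_i(r)>F_0(r)\qquad(r>0,\ i=1,2).
\end{equation}

The next lemma is proved in \cite{FLZ} for solutions of the pure Choquard equation. It needs only the monotonicity of $u$, and we include a short version of the proof.

\begin{lemma}\label{corr}
For all $r,s>0$ we have $\pi(B_r\times B_s)\ge F_C(r)F_C(s)$.
\end{lemma}

\begin{proof}
For radial $f\ge0$ put $\mathcal Rf(\tau)=\int_0^\infty t^{\alpha/2-1}f(\sqrt{\tau+t})\,dt$. There is $c>0$ such that, for radial $f,g\ge0$,
$$\int(I_\alpha*f)g=c\int_0^\infty\tau^{(N-\alpha)/2-1}\,\mathcal Rf\,\mathcal Rg\,d\tau .$$
Indeed, each side integrates $f\otimes g$ against a positive measure on $(0,\infty)^2$. For $f=e^{-a|x|^2}$, $g=e^{-b|x|^2}$ both sides are constant multiples of $(ab)^{-\alpha/2}(a+b)^{-(N-\alpha)/2}$, and the Laplace transform determines the measure.

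Let $\varphi_r=\mathcal R(u^p1_{B_r})/\mathcal R(u^p)$. It vanishes for $\tau\ge r^2$. For $\tau<r^2$ the substitution $t=(r^2-\tau)y$ gives $\varphi_r=J_1/(J_1+J_2)$, where $J_1$ and $J_2$ are the integrals of
$$y^{\alpha/2-1}\,u^p\big(\sqrt{yr^2+(1-y)\tau}\big)$$
over $0<y<1$ and $y>1$. As $\tau$ increases, $J_1$ decreases and $J_2$ increases. So $\varphi_r$ is nonincreasing. For the probability measure $\lambda$ proportional to $\tau^{(N-\alpha)/2-1}(\mathcal Ru^p)^2d\tau$, the claim reads $\lambda(\varphi_r\varphi_s)\ge\lambda(\varphi_r)\lambda(\varphi_s)$. This is Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{dil}
Let $z=-ru'/u$. Then $\nu_0(z)=\frac N2$, $\nu_i(z)=\frac N2-\delta_i$, and
\begin{equation}\label{Lz}
\cL(uz)=2\eps u-(2+\alpha)a_CV_Cu-2a_LV_Lu,\qquad 2\eps\|u\|_2^2=b_1+b_2 .
\end{equation}
Moreover $z'(r)>0$ for all $r>0$.
\end{lemma}

\begin{proof}
The values $\nu_j(z)$ and the first identity follow by differentiating, at $k=1$, the quantities $\|u(k\cdot)\|_2^2$, $P_i(u(k\cdot))$ and the equation satisfied by $u(k\cdot)$. Pair that identity with $u$ and use $\cL u=-\sum2(n_i-1)a_iV_iu$. This gives the second identity.

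Put $h(r)=|\partial B_r|\,u(r)^2$. Applying $x\cdot\nabla$ to \eqref{gen} gives $\operatorname{div}(u^2\nabla z)=u^2(2V+x\cdot\nabla V-2\eps)$. Hence
\begin{equation}\label{hz}
h(r)z'(r)=\int_{B_r}u^2(2V+x\cdot\nabla V-2\eps).
\end{equation}
We claim that
\begin{equation}\label{vir}
\int_{B_r}u^2\,x\cdot\nabla V_i\ge-2\delta_i\int_{B_r}u^2V_i .
\end{equation}
Then \eqref{FF}, \eqref{Lz} and \eqref{hz} give $hz'\ge\sum b_i(F_i-F_0)>0$.

For $f\ge0$ the divergence theorem gives $\int_{B_r}x\cdot\nabla f\ge-N\int_{B_r}f$. Since $u^2x\cdot\nabla V_L=\frac{q-2}q\,x\cdot\nabla u^q$, this proves \eqref{vir} for the local term. For the other term,
$$u^2x\cdot\nabla V_C=\tfrac2p\,u^p\,x\cdot\nabla W+\tfrac{p-2}p\,x\cdot\nabla(Wu^p).$$
With $\gamma=N-\alpha$ we have $\gamma+(p-2)N=2p\delta_C$. So it suffices to show that $\int_{B_r}u^p(x\cdot\nabla W+\frac\gamma2W)\ge0$. The kernel $J=(|x-y|^2+\eta)^{-\gamma/2}$, $\eta>0$, satisfies
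$$x\cdot\nabla_xJ+\frac\gamma2J=\frac\gamma2\,\frac{\eta+|y|^2-|x|^2}{|x-y|^2+\eta}\,J .$$
Integrate against $u(x)^pu(y)^p$ over $B_r\times\R^N$. The term $|y|^2-|x|^2$ contributes zero on $B_r\times B_r$, by antisymmetry, and is nonnegative elsewhere. So the integral is nonnegative. Now let $\eta\to0$, writing the gradient of the convolution as the convolution with $\nabla u^p$.
\end{proof}

\begin{lemma}\label{ang}
Let $a_C>0$. On the $L^2$ complement of the radial functions, $\cL\ge0$ and its kernel is spanned by $\partial_1u,\dots,\partial_Nu$.
\end{lemma}

\begin{proof}
On functions odd in $x_1$, the bottom $\lambda$ of the spectrum is at most $0$, because $\cL\partial_1u=0$. So $\lambda$ is an eigenvalue. The reflected kernel $I_\alpha(x-y)-I_\alpha(x-\bar y)$ is positive on $\{x_1>0\}^2$. If an eigenfunction changed sign in this half-space, replacing it there by its modulus would lower the quadratic form. Thus no eigenfunction for $\lambda$ is orthogonal to $\partial_1u$. Hence $\lambda=0$, with eigenspace $\R\partial_1u$. Every space of spherical harmonics of positive degree contains an element odd in $x_1$, and the action of $\cL$ on the radial factor depends only on the degree. The lemma follows.
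\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $\cW$ be the space of real radial $w$ with $uw\in H^1$. The operator $-\Delta+\eps-V$ has the simple isolated ground state $u$, and its form at $uw$ is $\int u^2|\nabla w|^2$. Hence $\operatorname{Var}_{\nu_0}(w)\le C\int u^2|\nabla w|^2$. By truncation, $\cW$ consists of all locally absolutely continuous $w$ with $\int_0^\infty h\,w'^2dr<\infty$. In particular, a primitive of $|w'|$ lies in $\cW$ whenever $w$ does. This justifies the uses of Fubini's theorem below.

On $\cW$ define
\begin{gather}
\cH(v,w)=\langle\cL(uv),uw\rangle+\sum_i\beta_i\,\nu_i(v)\nu_i(w),\label{H}\\
\Lambda_i(w)=\nu_0(w)-\nu_i(w)=\int_0^\infty(F_i-F_0)\,w'\,dr .\notag
\end{gather}

\begin{lemma}\label{key}
The form $\cH$ vanishes when one argument is constant, and it is coercive on $\cW/\R$. The solutions $\xi_i\in\cW/\R$ of $\cH(\xi_i,\cdot)=\Lambda_i$ satisfy
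\begin{equation}\label{xi}
\xi_i'>0\ \text{ a.e.},\qquad b_1\xi_1'+b_2\xi_2'=z' .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lin},
\begin{multline*}
\cH(v,w)=\int u^2\nabla v\cdot\nabla w-(q-2)T_L\Cov_{\nu_L}(v,w)\\
-(p-2)T_C\Cov_{\nu_C}(v,w)-pT_C\Cov_\pi\big(v(x),w(y)\big).
\end{multline*}
Expand $v$ and $w$ in indicators of balls. This gives
\begin{equation}\label{HK}
\cH(v,w)=\int h\,v'w'\,dr-\iint K(r,s)v'(r)w'(s)\,dr\,ds,
\end{equation}
where the symmetric kernel $K$ is a nonnegative combination of
$$F_i(\min\{r,s\})-F_i(r)F_i(s)\qquad\text{and}\qquad\pi(B_r\times B_s)-F_C(r)F_C(s).$$
By Lemma \ref{corr}, $K\ge0$.

Lemma \ref{dil} and \eqref{H} give
\begin{equation}\label{Hz}
\cH(z,w)=2\eps\|u\|_2^2\,\nu_0(w)-\sum_ib_i\nu_i(w)=b_1\Lambda_1(w)+b_2\Lambda_2(w).
\end{equation}
Equivalently, $hz'=\int K(\cdot,s)z'(s)\,ds+\kappa$, where $\kappa=\sum b_i(F_i-F_0)>0$. Since $z'>0$, we may use
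$$2w'(r)w'(s)\le w'(r)^2\frac{z'(s)}{z'(r)}+w'(s)^2\frac{z'(r)}{z'(s)}$$
in \eqref{HK}. We obtain $\cH(w,w)\ge\int\kappa\,w'^2/z'\,dr$, which is positive unless $w$ is constant. As a form in $uw$, $\cH$ is a compact perturbation of a coercive form. So it is coercive on $\cW/\R$.

Take $v,\tilde v\in\cW$ with $v'=(\xi_i')_-$ and $\tilde v'=(\xi_i')_+$. By \eqref{HK}, $\cH(\tilde v,v)\le0$. Therefore
$$0\le\Lambda_i(v)=\cH(\xi_i,v)\le-\cH(v,v),$$
so $v'=0$. Then $h\xi_i'=\int K\xi_i'\,ds+F_i-F_0>0$. The identity in \eqref{xi} is \eqref{Hz}.
\end{proof}

For $\mu_1,\mu_2\ge0$, not both zero, put $\Phi=\mu_1X_1+\mu_2X_2$. This functional is of class $C^2$ on $H^1\setminus\{0\}$. It is convex, since each $X_i^{1/2}$ is a norm; for $i=C$ note that $X_C(v)^{1/2}=\|(I_{\alpha/2}*|v|^p)^{1/p}\|_{2p}$. Its gradient in $H^1$ is
$$\nabla\Phi(v)=2(-\Delta+1)^{-1}\sum_i\mu_iX_i(v)^{1-n_i}V_i[v]\,v .$$
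Call $u$ a \emph{critical point} if $u\in\cD$, $\|u\|=1$ and $\nabla\Phi(u)=2\Phi(u)u$. Such a $u$ is a positive solution of \eqref{gen} with $\eps=1$ and $T_i=\mu_iX_i(u)/\Phi(u)$. Differentiating $X_i=P_i^{1/n_i}$ twice, we find
\begin{equation}\label{hess}
\|uw\|^2-\frac{\Phi''(u)[uw,uw]}{2\Phi(u)}=\cH(w,w).
\end{equation}

\begin{lemma}\label{power}
Suppose that $\delta_i<1$ whenever $\mu_i>0$. Then $\Phi$ has exactly one critical point, and it maximises $\Phi$ on the unit sphere of $H^1$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{v\in\cD:\|v\|=1\}$ and $\cT v=\nabla\Phi(v)/\|\nabla\Phi(v)\|$. Products and convolutions of nonnegative radially nonincreasing functions are radially nonincreasing, so $\cT$ maps $\Sigma$ to itself. Its fixed points are the critical points.

At a fixed point $u$, the derivative of $\cT$ on $H^1_{\rm rad}$ is the compression of $\Phi''(u)/(2\Phi(u))$ to $u^\perp$. It is self-adjoint and nonnegative. Its norm is less than one by \eqref{hess} and Lemma \ref{key}. So every fixed point attracts a neighbourhood of itself.

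For $v\in\Sigma$, convexity and $\|\nabla\Phi(v)\|\ge2\Phi(v)$ give
$$\Phi(\cT v)-\Phi(v)\ge\langle\nabla\Phi(v),\cT v-v\rangle_{H^1}\ge\Phi(v)\|\cT v-v\|^2 .$$
Hence $\Phi(\cT^jv)$ is nondecreasing and $\|\cT^{j+1}v-\cT^jv\|\to0$. The embedding $H^1_{\rm rad}\subset L^r$ is compact for $2<r<2^*$. So weak limits of the orbit are nonzero, and the orbit is precompact. Any accumulation point is a fixed point, and it then attracts the whole orbit.

The basins of the fixed points are therefore disjoint open sets that cover the connected set $\Sigma$. There is only one fixed point $u$, and $\Phi(v)\le\lim\Phi(\cT^jv)=\Phi(u)$ on $\Sigma$. Symmetric rearrangement extends this inequality to the whole sphere.
\end{proof}

\begin{proposition}\label{ext}
Let $u$ be a positive solution of \eqref{gen} with $\eps=1$, and take $\mu_i=T_i/X_i(u)$. Then $\Phi(v)\le\|v\|^2$ for all $v\in H^1(\R^N;\mathbb C)$, with equality only for constant multiples of translates of $u$.
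\end{proposition}

\begin{proof}
Multiplying $u$ by a positive constant changes the $a_i$ but not the $\mu_i$. So we may assume that $u\in\Sigma$. Then $\Phi(u)=T_1+T_2=1$ and $u$ is a critical point. We show that $u$ is a maximiser and the only critical point. By Lemma \ref{power}, we may assume that $\delta_2=1$.

Let $\Phi_j$ be obtained from $\Phi$ by taking $q_j\uparrow q$ if the local term is critical, and $\alpha_j\downarrow\alpha$ if the Choquard term is. These functionals satisfy (H) and the hypothesis of Lemma \ref{power}, and $\Phi_j\to\Phi$ pointwise. Apply H\"older's inequality between the critical term and a fixed subcritical one, with exponent $q'\in(2,q)$ or kernel $I_{\alpha'}$, $\alpha'\in(\alpha,N)$. It shows that $\Phi_j\le\Phi+o(1)$ uniformly on the unit ball.

By \eqref{hess}, Lemma \ref{key} and homogeneity, there are $c,r>0$ such that
\begin{equation}\label{loc}
\|v\|^2-\Phi(v)\ge c\operatorname{dist}(v,\R u)^2\qquad\text{for radial }v\text{ with }\|v-u\|\le r<1.
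\end{equation}
Let $v_j$ maximise $\Phi_j$ on the weakly compact convex set $\{v\in\cD:\|v\|\le1,\ \|v-u\|\le r\}$. Then $\Phi(v_j)\ge\Phi_j(u)-o(1)\to1$, and \eqref{loc} gives $v_j\to u$. For large $j$, the segment from $v_j$ to $\nabla\Phi_j(v_j)/\|\nabla\Phi_j(v_j)\|$ starts inside this set, and $\Phi_j$ increases along it unless its endpoints coincide. So $v_j$ is the unique critical point of $\Phi_j$, and $\Phi_j\le\Phi_j(v_j)\|\cdot\|^2$. In the limit, $\Phi\le\|\cdot\|^2$. The same construction at any other critical point of $\Phi$ produces the same $v_j$, so that point is $u$.

Finally, let $v$ give equality, with $\|v\|=1$. Then $|v|$ gives equality too, so it is a positive solution of an equation \eqref{gen}. By Lemma \ref{reg}, a translate of $|v|$ is a critical point, hence equals $u$. Since $\|\nabla|v|\|_2=\|\nabla v\|_2$ and $|v|>0$, the phase of $v$ is constant \cite[Theorem 7.8]{LL}.
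\end{proof}

\begin{lemma}\label{ift}
Let $U$ be a positive radial solution of $(Q_{\bar\theta})$, $\bar\theta\in\mathcal I$. Then $U$ lies on a real analytic branch of positive solutions of $(Q_\theta)$, defined for $\theta$ near $\bar\theta$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the space of bounded continuous radial functions. Let $\mathcal X$ be the space of radial $C^2$ functions with finite norm $|w(0)|+\|\nabla w\|_\infty+\|\Delta w\|_\infty$. The function $Ue^w$ solves $(Q_\theta)$ if and only if
$$\mathcal F(w,\theta):=-\Delta w-2\frac{\nabla U}U\cdot\nabla w-|\nabla w|^2+1-\frac{\Delta U}U-\sum_i\theta_i\frac{V_i[Ue^w]}{P_i(Ue^w)}=0 .$$
By Lemma \ref{reg}, $\nabla U/U$ is bounded and $U\le Ce^{-3|x|/4}$. Also $|w(x)|\le\|w\|_{\mathcal X}(1+|x|)$. So for each $s>0$ the map $w\mapsto U^se^{sw}$ is analytic from $\{\|w\|_{\mathcal X}<\frac12\}$ into $\mathcal Y\cap L^1$, and $w\mapsto Ue^w$ is analytic into $H^1$. Convolution with $I_\alpha$ maps $\mathcal Y\cap L^1$ boundedly into $\mathcal Y$. Hence $\mathcal F$ is analytic with values in $\mathcal Y$.

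The operator $w\mapsto-U^{-2}\operatorname{div}(U^2\nabla w)$ from $\mathcal X$ to $\mathcal Y$ has the constants as its kernel. Its range is $\{f:\nu_0(f)=0\}$, because for such $f$ the function $w'=h^{-1}\int_r^\infty hf$ is bounded. So it is Fredholm of index zero. The rest of $\partial_w\mathcal F(0,\bar\theta)$ is compact by the Arzel\`a--Ascoli theorem, since $w$ enters it only multiplied by positive powers of $U$.

If $w$ is in the kernel of $\partial_w\mathcal F(0,\bar\theta)$, testing with $U^2w$ gives $\cH(w,w)+2\sum\bar\theta_i\nu_i(w)^2=0$. By Lemma \ref{key}, $w=0$. The analytic implicit function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A positive solution $U$ of $(Q_\theta)$ solves \eqref{gen} with $T_i=\theta_i$. So Proposition \ref{ext} gives \eqref{sharp} and its equality cases. The last assertion of the theorem follows from the arithmetic--geometric mean inequality.

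Let $\tilde U$ be a second positive solution and $r_i=X_i(\tilde U)/X_i(U)$. Applying \eqref{sharp} in both directions gives $\sum\theta_ir_i\le1$ and $\sum\theta_i/r_i\le1$. Since $r_i+1/r_i\ge2$, equality holds, and $\tilde U$ is a translate of $U$.

The set of $\theta\in\mathcal I$ for which a solution exists contains $0$, by Lemma \ref{power} with $\mu_2=0$. It is open by Lemma \ref{ift}. To see that it is closed, let $\theta^j\to\theta\in\mathcal I$, with radial solutions $U_j$, and put $\mu_i^j=\theta_i^j/X_i(U_j)$. Inserting a fixed $v$ in \eqref{sharp} shows that the $\mu_i^j$ are bounded. Along a subsequence, $\mu_i^j\to\mu_i$, $U_j\to U$ weakly and a.e., and $X_i(U_j-U)\to\rho_i$. The limit functional satisfies $\Phi\le\|\cdot\|^2$.

As $\theta\in\mathcal I$, some index has $\theta_i>0$ and $\delta_i<1$. For this index $X_i(U)=\lim\theta_i^j/\mu_i^j>0$, so $U\ne0$. The Brezis--Lieb lemma (\cite{BL}, and \cite[Lemma 2.4]{MVS} for $P_C$) says that $P_i(U_j)=P_i(U)+P_i(U_j-U)+o(1)$. Therefore
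$$1=\sum_i\mu_i\big(X_i(U)^{n_i}+\rho_i^{n_i}\big)^{1/n_i}\le\Phi(U)+\sum_i\mu_i\rho_i\le\|U\|^2+\lim\|U_j-U\|^2=1 .$$
Since $n_i>1$ and $X_i(U)>0$, equality in the first inequality forces $\mu_i\rho_i=0$ for both $i$. Equality in the second then gives $U_j\to U$ in $H^1$. So $U$ is a positive solution of $(Q_\theta)$.

Thus $U_\theta$ exists for all $\theta\in\mathcal I$. By uniqueness it coincides locally with the branches of Lemma \ref{ift}, so it is analytic.
\end{proof}

\section{Proofs of Theorems \ref{t2}--\ref{t4}}

For $\theta\in(0,1)$ we use the notation of Sections 3 and 4 at $U=U_\theta$. Thus $T_i=\theta_i$ and $a_i=\theta_i/P_i(U)$. Put
$$m_i(\theta)=\|U\|_2^2\,a_i^{1/(n_i-1)} .$$
The function $cU(kx)$ solves $(P_{k^2})$ if and only if $c^{2p-2}=k^{2+\alpha}a_C$ and $c^{q-2}=k^2a_L$. In terms of its mass $m$, this means
\begin{equation}\label{scale}
m=k^{\sigma_1}m_1(\theta)=k^{\sigma_2}m_2(\theta).
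\end{equation}
By Theorem \ref{t1}, every positive solution of $(P_\eps)$ arises in this way from exactly one $\theta$. Rescaling does not change Morse indices or nullities, with or without the mass constraint. On $\mathcal I$,
\begin{equation}\label{ends}
m_i(\theta)=\theta_i^{1/(n_i-1)}\times(\text{a positive analytic function}).
\end{equation}

Let $G_{ij}=\Lambda_i(\xi_j)=\cH(\xi_i,\xi_j)$. The matrix $G$ is symmetric and positive semidefinite, and $g=G_{12}>0$ by \eqref{FF} and \eqref{xi}. Define
$$A=\diag(\beta_1^{-1},\beta_2^{-1})-G,\qquad \zeta_i=A_{ii}+g,\qquad\e=(-1,1).$$
Then $A\e=(-\zeta_1,\zeta_2)$. By \eqref{xi}, $(Gb)_i=\Lambda_i(z)=\delta_i$, so
$$(Ab)_i=\frac{1-\delta_i}{n_i-1}-\delta_i=\frac{\sigma_i}2 .$$
Rearranging this, and multiplying it by the adjugate of $A$, we get
\begin{equation}\label{alg}
b_i\zeta_i=\frac{\sigma_i}2+(b_1+b_2)g,\qquad 2(b_1+b_2)\det A=\sigma_1\zeta_2+\sigma_2\zeta_1 .
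\end{equation}

\begin{lemma}\label{index}
{\rm(i)} On radial functions orthogonal to $U$ in $L^2$, the form of $\cL$ has the same index and nullity as $A$. The solution is energetically stable if and only if $A$ is positive definite.

{\rm(ii)} The Morse index is one if $\zeta_1+\zeta_2\ge0$ and two otherwise. The solution is nondegenerate if and only if $\zeta_1+\zeta_2\ne0$.
\end{lemma}

\begin{proof}
If $\nu_0(w)=0$, then $\langle\cL(Uw),Uw\rangle=\cH(w,w)-\sum\beta_i\Lambda_i(w)^2$. In the Hilbert space $(\cW/\R,\cH)$ this form is $I-\sum\beta_i\,\xi_i\otimes\xi_i$. With $\beta=\diag(\beta_1,\beta_2)$, its eigenvalues other than $1$ are those of $I-\beta^{1/2}G\beta^{1/2}=\beta^{1/2}A\beta^{1/2}$. Nonradial directions are covered by Lemma \ref{ang}. In imaginary directions the second variation is $-\Delta+1-V\ge0$, with kernel $\R U$. This proves (i).

For (ii), let $\bar\nu=(\beta_1\nu_1+\beta_2\nu_2)/(\beta_1+\beta_2)$. Then
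$$\langle\cL(Uw),Uw\rangle=-(\beta_1+\beta_2)\bar\nu(w)^2+\Big[\cH(w,w)-\frac{\beta_1\beta_2}{\beta_1+\beta_2}\big(\Lambda_2(w)-\Lambda_1(w)\big)^2\Big].$$
The constants give one negative direction. The bracket is a rank one perturbation of $\cH$ on $\cW/\R$. Its lowest eigenvalue has the sign of $\beta_1^{-1}+\beta_2^{-1}-\e\cdot G\e=\zeta_1+\zeta_2$. Lemma \ref{ang} completes the proof.
\end{proof}

\begin{lemma}\label{slope}
There is $\varkappa(\theta)>0$ such that $(\log m_1)'=-2\varkappa\zeta_1$ and $(\log m_2)'=2\varkappa\zeta_2$.
\end{lemma}

\begin{proof}
Let $w=\partial_\theta\log U_\theta$. Differentiating the equation gives $\cL(Uw)=\sum a_i'V_iU$, that is,
$$\cH(w,\cdot)=\sum_iy_i\nu_i,\qquad y_i=T_i\frac{a_i'}{a_i}+\beta_i\nu_i(w).$$
Testing with $1$ shows that $y=\varkappa\e$ for some $\varkappa\in\R$. Hence $\cH(w,\cdot)=-\sum y_i\Lambda_i$, and $\nu_i(w)-\nu_0(w)=(Gy)_i$. It follows that
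$$(\log m_i)'=2\nu_0(w)+\frac{2y_i}{\beta_i}-2\nu_i(w)=2(Ay)_i .$$
Also $(\log T_i)'=a_i'/a_i+2n_i\nu_i(w)=y_i/T_i+2\nu_i(w)$. Subtracting these identities for $i=2$ and $i=1$ gives
$$\frac1{\theta(1-\theta)}=\varkappa\Big(\frac1{T_1}+\frac1{T_2}+2\,\e\cdot G\e\Big).$$
So $\varkappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $\sigma_1>\sigma_2$, the system \eqref{scale} has a unique solution, given by
\begin{equation}\label{em}
\eps^{(\sigma_1-\sigma_2)/2}=m_2/m_1,\qquad m^{\sigma_1-\sigma_2}=m_2^{\sigma_1}m_1^{-\sigma_2}.
\end{equation}
These functions are analytic. By Lemma \ref{slope} and \eqref{alg},
\begin{equation}\label{signs}
\operatorname{sign}\eps'=\operatorname{sign}(\zeta_1+\zeta_2),\qquad\operatorname{sign}m'=\operatorname{sign}\det A .
\end{equation}
Lemma \ref{index} gives the statements on index and nondegeneracy. If $\delta_2<1$, then \eqref{ends} holds on $[0,1]$. It gives the limits of $\eps$, and $\eps'>0$ near both endpoints. By analyticity $\eps'$ has finitely many zeros.
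\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $s=\min\{p,q\}$ and $\delta_0=\frac N2-\frac Ns$. Condition \eqref{U} says that $\sigma_2\ge-2\delta_0$. As $2\le s\le p<2^*$, we have $0\le\delta_0<1$. Hence $\delta_2<1$ and $b_1,b_2>0$.

Let $\nu_*$ be the probability measure proportional to $U^sdx$, and $F_*(r)=\nu_*(B_r)$. The ratios $WU^{p-s}$ and $U^{q-s}$ are nonincreasing, the first strictly. So $F_C>F_*$ and $F_L\ge F_*$. By \eqref{xi},
$$(b_1+b_2)g=b_1\Lambda_2(\xi_1)+b_2\Lambda_1(\xi_2)>\int_0^\infty(F_*-F_0)z'\,dr=\nu_0(z)-\nu_*(z)=\delta_0 .$$
Thus $\zeta_1,\zeta_2>0$ by \eqref{alg}. By Lemma \ref{slope} and \eqref{ends}, $m_2/m_1$ is an analytic diffeomorphism of $(0,1)$ onto $(0,\infty)$. For each $k>0$, therefore, \eqref{scale} holds for exactly one $\theta$; this includes the case $\sigma_1=\sigma_2$. That gives existence, uniqueness and the analyticity of $M$. Lemma \ref{index} gives nondegeneracy and index one.

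If $\sigma_1>\sigma_2$, then by \eqref{alg} and \eqref{signs} $M'$ has the sign of $\sigma_1\zeta_2+\sigma_2\zeta_1$. The same is true if $\sigma_1=\sigma_2$, since then $M=m_1\eps^{\sigma_1/2}$ with $\theta$ fixed. The claims on $M'$ follow. If $\sigma_1>0$ and $\sigma_2\ge0$, then $\det A>0$ and $b_1A_{11}=\sigma_1/2+b_2g>0$. So $A$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We have $b_1>0$ and $b_1A_{11}=\sigma_1/2+b_2g\ge0$. So $A$ is positive definite if and only if $\det A>0$, and it has index one if $\det A<0$. The first two assertions follow from \eqref{signs} and Lemma \ref{index}.

Part (I) follows from Theorem \ref{t3}, \eqref{ends} and \eqref{em}. In part (II), \eqref{alg} gives $\zeta_1>0$ and then $\det A<0$. Here $m=m_1$, and the limits follow from \eqref{ends}.

In part (III), \eqref{ends} and \eqref{em} give $m(0+)=0$ and $m'>0$ near $0$. They also give $m(1-)=0$ if $\delta_2<1$. If $\delta_2=1$, then $\|U\|_2^2=(1-\delta_1)\theta_1$ by \eqref{Lz}. With $\mu_i=\theta_i/X_i(U)$ we then have
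\begin{equation}\label{crit}
m_1=(1-\delta_1)\mu_1^{n_1/(n_1-1)},\qquad m_2=(1-\delta_1)\frac{1-\theta}\theta\,\mu_2^{n_2/(n_2-1)} .
\end{equation}
The $\mu_i$ are bounded, by \eqref{sharp}. So again $m(1-)=0$.

Finally, $w=z-\frac N2$ has $\nu_0(w)=0$, and by \eqref{Hz}
\begin{equation}\label{fib}
\langle\cL(Uw),Uw\rangle=\sum_i(b_i\delta_i-\beta_i\delta_i^2)=2\sum_i\theta_i\delta_i(1-n_i\delta_i).
\end{equation}
This is negative for $\theta>\theta_*$. There $A$ has a negative eigenvalue while $A_{11}>0$, so $\det A<0$ and $m'<0$. The zeros of the analytic function $m'$ thus lie in a compact subset of $(0,1)$, and are finite in number.
\end{proof}

\section{Proofs of Other Results and Final Remarks}

Proposition \ref{p1} follows from Theorems \ref{t1} and \ref{t2}. Proposition \ref{p2} follows from Theorem \ref{t3} and Remark \ref{rstab}.

Corollary \ref{c1} follows from Theorems \ref{t3} and \ref{t4}, with three observations. First, in part (I) a minimiser has $E<0$, so its Lagrange multiplier satisfies $\eps c^2>-2E>0$, and it is a positive solution up to a phase. Second, the derivative in part (III) is a positive multiple of \eqref{fib}, so it is nonpositive exactly when $\theta\ge\theta_*$. Third, if $c^2<m_{\max}$ is not a critical value of $m$, then $m'>0$ at the first $\theta$ with $m(\theta)=c^2$.

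\begin{proof}[Proof of Theorem \ref{t5} {\rm(I)}]
Let $S$ be the Sobolev constant in $\R^3$. We first prove a remainder estimate in the spirit of \cite{BL2}:
\begin{equation}\label{rem}
\|v\|^2-S\|v\|_6^2\ge cX_C(v)\qquad(v\in\cD).
\end{equation}
Fix $b\in(0,1)$ and put
$$\eta(r)=\tfrac12\min\{r^b,1\},\qquad\omega(r)=e^{-\int_0^r\eta},\qquad s(r)=\int_0^r\omega^{-2}.$$
For radial $v\in C_c^\infty$ define $\tilde v$ by $rv(r)=\omega(r)\,s\,\tilde v(s)$. Since $\omega''=(\eta^2-\eta')\omega$, integration by parts gives
$$\int|\nabla v|^2+(\eta^2-\eta')v^2=\|\nabla\tilde v\|_2^2 .$$
As $\omega$ decreases, $\omega^2s\le r$, and this gives $\|v\|_6\le\|\tilde v\|_6$. By Sobolev's inequality and density, every radial $v\in H^1$ satisfies
$$R:=\|v\|^2-S\|v\|_6^2\ge\frac34\|v\|_2^2+\frac b2\int_{B_1}|x|^{b-1}v^2 .$$
For $v\in\cD$ it follows that $v(r)^2\le CR\min\{r^{-2-b},r^{-3}\}$. Now $\tilde p=\frac{6p}{3+\alpha}\in(2,3)$. So for small $b$ we get $\|v\|_{\tilde p}^2\le CR$, and HLS gives \eqref{rem}.

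Here term $2$ is the local one. Concentrating $v$ in \eqref{sharp} shows that $\mu_2\le S$. Hence $\mu_1X_C(U)=\|U\|^2-\mu_2\|U\|_6^2\ge cX_C(U)$, so $\mu_1\ge c$. By \eqref{crit}, as $\theta\to1$, $m_2\to0$ while $m_1$ stays between two positive constants. The same holds as $\theta\to0$, by \eqref{ends}. Now \eqref{em} gives $\eps\to0$ at both ends, and $m\to\infty$ at both ends if $\sigma_1<0$. Where $\eps'<0$ the Morse index is two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5} {\rm(II)}]
Put $p_*=\frac{N+\alpha}N$ and $a=\frac12(Np-N-\alpha)$, so that $a\downarrow0$ as $p\downarrow p_*$. Let
$$\Omega=\{v\in\cD:\|v\|_2\le1,\ \|\nabla v\|_2\le1\}.$$
This set is weakly compact, and for $p>p_*$ close to $p_*$ both $P_C$ and $P_L$ are weakly continuous on it. Put $\Gamma=P_L/\max_\Omega P_L$, and let $t=\frac2q\,c^{4/N}\max_\Omega P_L$. We consider the masses for which $t\in(0,1)$. If both norms of $v$ equal one, then
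$$E\big(ck^{N/2}v(k\,\cdot)\big)=\frac{c^2k^2}2\big(1-t\Gamma(v)\big)-\frac{c^{2p}k^{2a}}{2p}P_C(v).$$
Minimise in $k$ and use symmetric rearrangement. We find that every maximiser on $\Omega$ of
$$J_t(v)=P_C(v)\big(1-t\Gamma(v)\big)^{-a}$$
yields, after rescaling, a positive minimiser of $E$ on $S(c)$. Maximisers exist, and by scaling both their norms equal one. Minimisers obtained from maximisers with different values of $\Gamma$ are not translates of each other.

Let $d$ be the maximum of $P_C$ on $\{\|v\|_2=1\}$ when $p=p_*$. By the sharp HLS inequality \cite[Theorem 4.3]{LL}, it is attained in $\cD$ exactly at the normalized functions $(\lambda^2+|x|^2)^{-N/2}$. One of these lies in $\Omega$. So $d_p=\max_\Omega P_C$ satisfies $\liminf_{p\downarrow p_*}d_p\ge d$.

We claim that there is $\eta\in(0,\frac12)$ such that, for all $p$ close to $p_*$ and all $v\in\Omega$,
$$\Gamma(v)\ge1-2\eta\quad\Longrightarrow\quad P_C(v)\le(1-\eta)d .$$
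Otherwise there are $p_j\downarrow p_*$ and $v_j\in\Omega$ with $\Gamma(v_j)\to1$ and $\liminf P_C(v_j)\ge d$, where $P_C$ is taken with exponent $p_j$. A weak limit $v$ has $\Gamma(v)=1$. So both its norms equal one, and the convergence is strong in $H^1$. Being a Gagliardo--Nirenberg extremal, $v$ decays exponentially. But $v_j^{p_j}\to v^{p_*}$ in $L^{2N/(N+\alpha)}$, so $v$ also attains $d$. This is impossible, and the claim follows.

Fix $p$ so close to $p_*$ that $(1-\eta)\eta^{-a}d<d_p$. If $1-2\eta\le\Gamma(v)\le1-\eta$, then $J_t(v)\le(1-\eta)d\,\eta^{-a}<d_p\le\max J_t$. So every maximiser has either $\Gamma<1-2\eta$ or $\Gamma>1-\eta$. For small $t$ only the first case occurs, by the claim. For $t$ near $1$ only the second occurs, because $\max J_t\to\infty$. By compactness, the two sets of $t\in(0,1)$ for which each case occurs are closed. They cover $(0,1)$, so they intersect.
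\end{proof}

\begin{remark}
Let $\delta_2<1$ and $\sigma_1>\sigma_2$. By \eqref{scale}, \eqref{ends} and \eqref{em}, for small $\eps$ the function $\eps^{-\sigma_1/2}M(\eps)$ is a convergent power series in $\eps^{(n_2-1)(\sigma_1-\sigma_2)/2}$. There is a similar expansion for large $\eps$. With Theorem \ref{t4}, this proves for $p\ge2$ the signs of $M'$ stated in \cite[(1.7)--(1.8)]{MM}, with no differentiability hypothesis. An argument of this kind is needed: the example $\eps(2+\sin\frac1\eps)$ shows that two-sided power bounds do not determine the sign of a derivative.
\end{remark}

\begin{remark}
Three questions are not settled here. In Theorem \ref{t4} (III) we expect $m$ to have a single critical point, but we have proved only that there are finitely many. Condition \eqref{U} is sufficient for uniqueness at every frequency, and we do not claim that it is necessary. Finally, for $p<2$ Theorem \ref{t5} (II) shows that Corollary \ref{c1} (I) can fail, and we do not know whether Theorem \ref{t1} survives.
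\end{remark}

\end{document}
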